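\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tR}{\widetilde R}
\DeclareMathOperator{\MLdeg}{MLdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[The ML degree of rank two matrices]{A short computation of the maximum likelihood degree of rank two matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum likelihood degree (ML degree) of a statistical model counts the complex critical points of its likelihood function. For mixtures of two independence models, that is, for $m\times n$ matrices of rank two, Rodriguez and Wang proved that it is $2^{n+1}-6$ when $m=3\le n$, and they gave a recursion for all $m$. Their argument uses Whitney stratifications, characteristic cycles and Euler obstructions. We give a short proof that needs none of these. The ML degree is the signed Euler characteristic of one smooth variety, which is fibered in products of punctured lines. The outcome is a single explicit formula, in terms of Stirling numbers, for all $m$ and $n$.
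\end{abstract}

\maketitle

\section{Introduction}

To fit a statistical model to data by maximum likelihood, one must choose among the critical points of the likelihood function. For an algebraic model and general data, the number of complex critical points does not depend on the data. This number is the maximum likelihood degree (ML degree) of \cite{CHKS06,HKS05}.

This paper concerns matrices of rank two. Hauenstein, Rodriguez and Sturmfels computed their ML degrees in small formats and conjectured a formula for three rows \cite[Conjecture 4.1]{HRS14}. Rodriguez and Wang \cite{RW17} proved the conjecture and found a recursion for any number of rows. We reprove both results by a shorter route and solve the recursion.

\subsection{Statistical preliminaries}
The joint distribution of two random variables, with $m$ and $n$ states, is a nonnegative $m\times n$ matrix $P=(p_{ij})$ with total sum $1$. Independence means that $P$ has rank one. Convex combinations of two such matrices form the \emph{mixture model}. Its Zariski closure is the variety
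\[
X_{mn}=\{P\in\pp^{mn-1} : \rank P\le 2\}.
\]
Transposition lets us assume $m\le n$. Write $S(a,b)$ for the Stirling number of the second kind, which counts the partitions of an $a$-element set into $b$ blocks. Theorem~\ref{main} states that
\[
\MLdeg(X_{mn})=\sum_{k=1}^{m-1}(-1)^{m-1-k}\,k!\,S(m+1,k+2)\,k^n
\qquad\text{for } 2\le m\le n .
\]
For $m=3$ this is $2^{n+1}-6$, the main result of \cite[Theorem 3.12]{RW17}. The recursion and the closed forms of \cite[Section 4]{RW17} are deduced in Section~\ref{sec:rec}.

The proof in \cite{RW17} works on the singular variety $X_{mn}$. It applies the index theorem of Franecki and Kapranov \cite{FK00} to a Whitney stratification, and it finds an Euler obstruction from a complex link. A chain of further stratifications then gives a formula with $m-1$ unknown constants, which are fixed using known ML degrees or by induction on $m$. Our proof has three steps: a linear algebra reduction to rank one matrices, a count of the zeros of a one-form on a smooth variety, and a sum over set partitions. The only substantial results quoted are resolution of singularities and the logarithmic Poincar\'e--Hopf formula, which already underlie Huh's theorem on smooth models \cite{Huh13}.

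Several of the ideas come from earlier work. That a critical point has the same margins as the data is in \cite[Remark 4.6]{HRS14} and \cite[Section 2]{DR14}. Zhu, Jiang and Gao \cite{ZJG11} used matrices of the shape $(1+s_it_j)$ to maximize one particular likelihood function. Betti, Borovik, Finkel, Sturmfels and Zacovic \cite[Section 6]{BBFSZ} relate the scattering equations of complete bipartite graphs to a conditional independence model. The quantities $1+s_it_j$ can be read as cross-ratios on $K_{m+1,n+1}$, so our Lemma~\ref{margins} is a statement of the same kind, and we claim no priority for it. Proposition~\ref{count} is Huh's argument with a proper map in place of a closed embedding; see also \cite{Sil96} and \cite[Section 6]{CHKS06}. Sorting lines by their number of punctures is an idea of \cite{RW17}. What we add is the observation that, after the reduction, the standard resolution of the rank one matrices creates no new critical points, and that its Euler characteristic can be written down at once.

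\subsection{Defining the ML degree}
The likelihood function of a data matrix $u\in\cc^{m\times n}$ is
\[
\ell_u(P)=\Big(\prod_{i,j}p_{ij}^{u_{ij}}\Big)\Big/\Big(\sum_{i,j}p_{ij}\Big)^{\sum_{i,j}u_{ij}} .
\]
It may be multivalued, but we only use its logarithmic differential.

\begin{defn}
A \emph{critical point} of $\ell_u$ on $X_{mn}$ is a regular point $P$ of $X_{mn}$, with nonzero entries and nonzero total sum, at which $d\log\ell_u$ vanishes on the tangent space. The number of critical points for general $u$ is $\MLdeg(X_{mn})$. Here \emph{general} means lying in a suitable dense Zariski open set.
\end{defn}

For general $u$, every critical point has rank exactly two. If $3\le m\le n$, this is because the rank one matrices are the singular points of $X_{mn}$. If $2=m\le n$, then $X_{mn}$ is the whole projective space and the only critical point is $P=u$.

\subsection{Computing with Euler characteristics}
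We use two standard rules for the topological Euler characteristic $\chi$ of complex varieties. It is additive over finite partitions into locally closed subvarieties, and it is multiplicative in topologically locally trivial fibrations.

\begin{example}\label{conf}
The line $\cc$ with $k+1$ punctures has Euler characteristic $-k$. Let $C_k$ be the space of ordered $k$-tuples of distinct points of $\cc\setminus\{0,1\}$, with $C_0$ a point. Forgetting the last point fibers $C_k$ over $C_{k-1}$, and the fiber is a line with $k+1$ punctures. Hence $\chi(C_k)=(-1)^kk!$.
\end{example}

\section{Logarithmic forms and proper maps}

Huh \cite{Huh13} proved that the ML degree of a smooth closed subvariety of a torus is its signed Euler characteristic. We need the same count for a smooth variety that only maps properly to a torus. It rests on the following classical formula.

\begin{thm}[Logarithmic Poincar\'e--Hopf formula {\cite{Nor78,Sil96}}]\label{PH}
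Let $V$ be a smooth complex projective variety of dimension $d$, and let $D\subset V$ be a simple normal crossing divisor. Then $\int_V c_d\big(\Omega^1_V(\log D)\big)=(-1)^d\chi(V\setminus D)$. In particular, a global section of $\Omega^1_V(\log D)$ with finitely many zeros has $(-1)^d\chi(V\setminus D)$ zeros, counted with multiplicity.
\end{thm}

\begin{prop}\label{count}
Let $M$ be a smooth irreducible quasi-projective variety of dimension $d$, and let $f=(f_1,\dots,f_N)\colon M\to(\cc^*)^N$ be a proper morphism. For $u\in\cc^N$ put $\omega_u=\sum_a u_a\,df_a/f_a$. Suppose that, for general $u$, all zeros of $\omega_u$ lie in the open set $M'$ where $f$ is an immersion. Then, for general $u$, the form $\omega_u$ has exactly $(-1)^d\chi(M)$ zeros.
\end{prop}

\begin{proof}
On $M'$ the forms $df_a/f_a$ span every cotangent space. So the pairs $(x,u)\in M'\times\cc^N$ with $\omega_u(x)=0$ form a vector bundle of rank $N-d$ over $M'$, which is a smooth variety of dimension $N$. By generic smoothness, its fiber over a general $u\in\cc^N$ is finite and reduced. Thus $\omega_u$ has finitely many zeros on $M$, all simple.

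By Hironaka's theorem \cite{Hir64}, we can write $M=V\setminus D$ with $V$ and $D$ as in Theorem~\ref{PH}. The divisors of the $f_a$ are supported on $D$, so $\omega_u$ is a global section of $\Omega^1_V(\log D)$. Its residue along a component $E$ of $D$ is the constant $\sum_a u_a\ord_E(f_a)$. Some $\ord_E(f_a)$ is nonzero. Otherwise $f$ would extend to a general point of $E$ with values in the torus, and a sequence in $M$ tending to that point would contradict properness. Hence, for general $u$, every residue is nonzero, and the section vanishes at no point of $D$. Now apply Theorem~\ref{PH}.
\end{proof}

\section{The ML degree of rank $2$ matrices}

Let $R_{mn}$ be the manifold of rank one $m\times n$ matrices $Z=(z_{ij})$ with no entry equal to $-1$, and put
\[
L_u(Z)=\prod_{i,j}(1+z_{ij})^{u_{ij}} .
\]
Lemma~\ref{margins} replaces $\ell_u$ on $X_{mn}$ by $L_u$ on $R_{mn}$. Proposition~\ref{resolve} counts the critical points of $L_u$ by an Euler characteristic, and Proposition~\ref{euler} evaluates it.

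\subsection{Removing the margins}
Let $2\le m\le n$ and let $u$ be general. Scaling $u$ changes no critical points, so we assume that $u$ has total sum $1$. We also represent critical points of $\ell_u$ by matrices with total sum $1$. Write $\one$ for an all-ones column vector. The margins $r=u\one$ and $c=u^T\one$ have nonzero entries, and each sums to $1$.

\begin{lemma}\label{margins}
The substitution $p_{ij}=r_ic_j(1+z_{ij})$ is a bijection from the critical points of $L_u$ on $R_{mn}$ to the critical points of $\ell_u$ on $X_{mn}$.
\end{lemma}

\begin{proof}
At a matrix $Q$, the tangent space to the matrices of the same rank consists of all $AQ+QB$ with $A,B$ square. So a gradient matrix $G$ is orthogonal to this space exactly when $GQ^T=0$ and $G^TQ=0$.

For $P$ with nonzero entries, put $H=(u_{ij}/p_{ij})$, and let $J$ be the $m\times n$ all-ones matrix. If $P$ has total sum $1$, the gradient of $\log\ell_u$ is $H-J$. The critical points of $\ell_u$ are therefore given by
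\begin{equation}\label{crit2}
\one^TP\one=1,\qquad \rank P=2,\qquad (H-J)P^T=0,\qquad (H-J)^TP=0 .
\end{equation}
The substitution identifies $R_{mn}$ with the matrices $P$, with nonzero entries, for which $P-rc^T$ has rank one. It turns $L_u$ into a constant multiple of $\prod p_{ij}^{u_{ij}}$, whose logarithm has gradient $H$. The critical points of $L_u$ are therefore given by
\begin{equation}\label{crit1}
P=rc^T+xy^T \text{ with } x,y\ne0,\qquad Hy=0,\qquad H^Tx=0 .
\end{equation}
We show that the two conditions are equivalent.

Assume \eqref{crit2}. The diagonal entries of the two matrix equations say that $P\one=r$ and $P^T\one=c$. So the columns of $P-rc^T$ have sum zero and lie in the column space of $P$. That space is a plane containing $r$, so its vectors of sum zero form a line. Since $P\neq rc^T$, we get $P-rc^T=xy^T$ with $x,y\neq0$ and $x$ on this line. Then $H^Tx=(H-J)^Tx=0$. By symmetry $Hy=0$.

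Assume \eqref{crit1}. Summing $u_{ij}=h_{ij}(r_ic_j+x_iy_j)$ over $j$ gives $r_i=r_i(Hc)_i$, so $Hc=\one$. By symmetry $H^Tr=\one$. Therefore
\[
\one^Tx=c^TH^Tx=0,\qquad \one^Ty=r^THy=0 .
\]
It follows that $H-J$ kills $c$ and $y$, and that $(H-J)^T$ kills $r$ and $x$. This gives the two matrix equations in \eqref{crit2}. It also follows that $P$ has total sum $1$, and that the pairs $r,x$ and $c,y$ are linearly independent. Thus $\rank P=2$.
\end{proof}

\subsection{Resolving the vertex}
The closure of $R_{mn}$ is singular at $Z=0$. We resolve it by remembering a line that contains the columns of $Z$:
\[
\tR_{mn}=\big\{([s],Z)\in\pp^{m-1}\times(\cc\setminus\{-1\})^{m\times n} : Z=st^T\text{ for some }t\in\cc^n\big\}.
\]
This is an open subset of a rank $n$ vector bundle over $\pp^{m-1}$, so it is smooth and irreducible of dimension $m+n-1$. On the chart $s_i=1$, the other entries of $s$ and the entries of $t$ are coordinates. The locus $Z\ne0$ is isomorphic to $R_{mn}$, and the locus $Z=0$ is a copy of $\pp^{m-1}$.

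\begin{prop}\label{resolve}
If $2\le m\le n$, then $\MLdeg(X_{mn})=(-1)^{m+n-1}\chi(\tR_{mn})$.
\end{prop}

\begin{proof}
The map $f=(1+z_{ij})\colon\tR_{mn}\to(\cc^*)^{mn}$ is proper, because $\tR_{mn}$ is closed in $\pp^{m-1}\times(\cc\setminus\{-1\})^{m\times n}$ and $\pp^{m-1}$ is compact. It is an immersion on $R_{mn}$. The associated form is
\[
\omega_u=d\log L_u=\sum_{i,j}u_{ij}\,\frac{s_i\,dt_j+t_j\,ds_i}{1+s_it_j}.
\]
At a point with $t=0$ it equals $\sum_j(s^Tu)_j\,dt_j$. Since $m\le n$, a general $u$ has linearly independent rows, so $s^Tu\ne0$ for all $s\neq 0$. Hence the zeros of $\omega_u$ are exactly the critical points of $L_u$ on $R_{mn}$. Lemma~\ref{margins} and Proposition~\ref{count} finish the proof.
\end{proof}

\subsection{Calculating the Euler characteristic and the ML degree}

\begin{prop}\label{euler}
For all $m,n\ge1$,
\[
\chi(\tR_{mn})=\sum_{k=0}^{m-1}S(m+1,k+2)\cdot(-1)^kk!\cdot(-k)^n .
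\]
\end{prop}

\begin{proof}
Put $s_0=0$. A point $[s]\in\pp^{m-1}$ determines a partition of $\{0,1,\dots,m\}$, in which $i$ and $i'$ share a block when $s_i=s_{i'}$. There are at least two blocks, since $s\neq0$. This divides $\pp^{m-1}$ into locally closed strata, one for each partition with at least two blocks.

Fix a partition with $k+2$ blocks. On the block containing $0$, the value of $s$ is $0$. Choose another block and scale $s$ to have the value $1$ there. The values on the remaining $k$ blocks identify the stratum with $C_k$, whose Euler characteristic is $(-1)^kk!$ by Example~\ref{conf}. Over this stratum, the only condition on $t$ is that each $t_j$ avoid the $k+1$ distinct numbers $-1/s_i$ with $s_i\ne0$. So $\tR_{mn}$ restricts to a locally trivial fibration whose fiber is the $n$th power of a line with $k+1$ punctures. This fiber has Euler characteristic $(-k)^n$. Summing over the partitions gives the formula.
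\end{proof}

\begin{example}
For $m=3$, the strata are cut out in $\pp^2$ by the six lines $s_i=s_{i'}$, where $0\le i<i'\le3$. The seven intersection points contribute $0$. Each line, less its three intersection points, contributes $-(-1)^n$. The complement of the lines contributes $2(-2)^n$.
\end{example}

\begin{thm}[Main result]\label{main}
For $2\le m\le n$,
\begin{equation}\label{formula}
\MLdeg(X_{mn})=\sum_{k=1}^{m-1}(-1)^{m-1-k}\,k!\,S(m+1,k+2)\,k^n .
\end{equation}
In particular, $\MLdeg(X_{3n})=2^{n+1}-6$ for all $n\ge3$.
\end{thm}

\begin{proof}
Combine Propositions~\ref{resolve} and~\ref{euler}; the term $k=0$ vanishes. For $m=3$, use $S(4,3)=6$ and $S(4,4)=1$.
\end{proof}

\section{Recurrences and closed forms}\label{sec:rec}

We now read off the remaining results of \cite{RW17} on ML degrees. Let $F_m(n)$ denote the right side of \eqref{formula}, for any $n\ge1$.

\subsection{The recurrence}
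Fix $m\ge2$. The recursion of \cite[Theorem 4.1]{RW17} concerns the numbers
\[
e_1=0,\qquad e_n=(-1)^{m+n-1}\big(\min\{m,n\}-1\big)-\MLdeg(X_{mn})\quad(n\ge2).
\]
They arise there as Euler characteristics of the rank two stratum, an interpretation we do not need. Note that $n<m$ is allowed.

\begin{cor}
For all $n\ge1$ we have $e_n=(-1)^{m+n-1}(m-1)-F_m(n)$. Consequently, if
\[
(\tau+1)\prod_{k=1}^{m-1}(\tau-k)=\tau^m-\gamma_1\tau^{m-1}-\dots-\gamma_m,
\]
then $e_n=\gamma_1e_{n-1}+\dots+\gamma_me_{n-m}$ for all $n>m$.
\end{cor}

\begin{proof}
We have $\chi(\tR_{mn})=\chi(R_{mn})+m$ and $R_{mn}\cong R_{nm}$. Proposition~\ref{resolve}, applied after transposing if necessary, gives
\[
\MLdeg(X_{mn})=(-1)^{m+n-1}\big(\chi(R_{mn})+\min\{m,n\}\big)\qquad(n\ge2).
\]
So $e_n=(-1)^{m+n}(\chi(R_{mn})+1)$. This also holds for $n=1$, because $R_{m1}$ is $(\cc\setminus\{-1\})^m$ with one point removed. By Proposition~\ref{euler}, $\chi(R_{mn})=(-1)^{m+n-1}F_m(n)-m$, and the first claim follows. Thus $e_n$ is a linear combination of $(-1)^n,1^n,\dots,(m-1)^n$, which gives the recurrence.
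\end{proof}

\subsection{Closed forms}
The constants that \cite{RW17} determines by induction on $m$ are defined so that the coefficient of $k^{n-1}$ in the ML degree is $\lambda_k/(k+1)$. By Theorem~\ref{main} they are
\[
\lambda_k=(-1)^{m-1-k}\,k\,(k+1)!\,S(m+1,k+2).
\]
Inserting small Stirling numbers in \eqref{formula} gives the following list.

\begin{cor}
For $n\ge m$, the ML degree of $X_{mn}$ is
\[
\begin{array}{ll}
m=2: & 1,\\
m=3: & 2\cdot2^n-6,\\
m=4: & 6\cdot3^n-20\cdot2^n+25,\\
m=5: & 24\cdot4^n-90\cdot3^n+130\cdot2^n-90,\\
m=6: & 120\cdot5^n-504\cdot4^n+840\cdot3^n-700\cdot2^n+301,\\
m=7: & 720\cdot6^n-3360\cdot5^n+6384\cdot4^n-6300\cdot3^n+3402\cdot2^n-966.
\end{array}
\]
\end{cor}

At $n=m$ the values are $1$, $10$, $191$, $6776$, $378477$ and $30305766$, in agreement with \cite{RW17} and, for $m=3,4,5$, with the computations in \cite{HRS14}. The formulas are those of \cite[Corollary 4.2]{RW17}, apart from one sign. In the arXiv version, the displayed formula for $m=7$ has $-20412$ where the accompanying table correctly has $\lambda_2=20412$.

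\section{Conclusion and further questions}

Once the margins are removed, the likelihood equations for rank two matrices become the equations for the zeros of a one-form on the smooth variety $\tR_{mn}$. Their solutions are counted by a sum over the set partitions of $\{0,\dots,m\}$. By maximum likelihood duality \cite{DR14}, formula \eqref{formula} also gives the ML degree of $m\times n$ matrices of rank $m-1$.

Two questions of \cite{RW17} are not answered here. The first is to treat higher rank. The natural candidate to replace $\tR_{mn}$ lies over a Grassmannian, with hyperplane arrangement complements in place of punctured lines. Can its Euler characteristic be put in closed form? The second is to write the ML degree as a sum of positive terms. Is there a natural family of combinatorial objects counted by \eqref{formula}?

\end{document}
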